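# MINIMAX REGRET UNDER MISSPECIFICATION IN PARAMETRIC MODELS

Claude

*Autonomous unpublished manuscript*

We study prediction under logarithmic loss when the observations are sampled from an arbitrary distribution and the predictor must compete with a $d$-dimensional model. We show that the minimax cumulative regret differs by $o(1)$ from its value in the well-specified problem, as Feder and Polyanskiy proved for the Gaussian location family. A moment condition on the score and nondegeneracy almost everywhere suffice, so that nonsmooth models and finite mixtures are included. A single predictor is asymptotically minimax for every convex increasing function of the regret. For regular models we also show that the minimax excess risk for predicting one new observation is $(1+o(1))d/(2n)$, again as in the well-specified problem.

**1. Introduction.** A statistical model can serve as a benchmark without being believed. One then asks for predictions that are nearly as good as those of the best element of the model, whatever the distribution of the data. Under logarithmic loss this is the same as asking for a nearly shortest code. It is natural to expect that dropping the assumption of a correct model has a price. In this paper we show that, for parametric models and independent, identically distributed observations, the price is asymptotically zero, even in the constant term.

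Let $\{p_\theta:\theta\in\Theta\}$ be probability densities relative to a $\sigma$-finite measure $\mu$ on $\mathscr X$, with $\Theta\subset\mathbb R^d$, and write $p_\theta^n$ for the product density. A sequential predictor is identified with a probability density $q$ on $\mathscr X^n$, and its regret relative to $\theta$ is $\log(p^n_\theta/q)$. Three minimax values are in use:

$$(1.1)\qquad C_n=\inf_q\sup_{\theta}P_\theta^n\log\frac{p_\theta^n}{q},\qquad F_n=\inf_q\sup_{\theta}\sup_{P_0}P_0^n\log\frac{p_\theta^n}{q},\qquad \Gamma_n=\inf_q\sup_{\theta}\sup_{x\in\mathscr X^n}\log\frac{p_\theta^n}{q}(x).$$

Here $P_0$ ranges over all probability measures on $\mathscr X$. Clearly $C_n\le F_n\le\Gamma_n$. With $I(\theta)$ the Fisher information, set

$$(1.2)\qquad a_n=\frac d2\log\frac n{2\pi}+\log\int_\Theta\sqrt{\det I(\theta)}\,d\theta .$$

For smooth models, Clarke and Barron [4] proved that $C_n=a_n-d/2+o(1)$. The value $\Gamma_n$ is attained by Shtarkov's normalized maximum likelihood [12], and equals $a_n+o(1)$ under various regularity conditions [11, 13, 17]. The open problem is to locate $F_n$ in the gap of length $d/2$ between the two.

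Feder and Polyanskiy [6] proved that $F_n=C_n+o(1)$ for the Gaussian location family. They also observed that neither the usual Bayes mixtures nor normalized maximum likelihood attain this value. Vituri and Feder [15] represent the misspecified regret as a constrained channel capacity, which is in general hard to evaluate. As far as we know, the constant term of $F_n$ has not been determined for any general class of misspecified parametric models. We prove that $F_n=C_n+o(1)$ under conditions that involve only the first derivative of the likelihood.

The related problem of predicting a single observation is also considered in [15]. Mourtada and Gaïffas [10] obtained distribution-free bounds of order $d/n$ for it in Gaussian and logistic models. We determine the exact constant for all regular models with a compact parameter set.

Our method has parallels in the work of Kleijn and van der Vaart [8] on misspecified posteriors. Their idea is that under misspecification the true distribution should be tested against *finite measures* derived from the model, rather than against its elements, one piece of a cover at a time. Our pieces have diameter of order $1/\sqrt n$. Our finite measures are the likelihood envelopes of the pieces, and the mass that the tests reject becomes part of the predictor. Our argument for the second problem resembles their observation ([8], Lemma 2.3) that a Kullback–Leibler projection $P^*$ of $P_0$ on a convex set satisfies $P_0(p/p^*)\le1$ throughout that set. We measure how far such an inequality fails for tilted versions of the model.

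Several ingredients are borrowed. Protecting the Jeffreys mixture by a second component of small weight goes back to Takeuchi and Barron [13], who use local tilts for this purpose, and a protected mixture also appears in [6]. The comparison of observed and expected information is that of White [16]. The use of roots of the likelihood to control its oscillation is due to Ibragimov and Has'minskii [7].

1.1. *Notation and organization.* We write $Pf$ for $\int f\,dP$, $\mathrm{Id}$ for the identity matrix, $|\cdot|$ for the Euclidean norm of vectors and matrices, and $\chi_d^2$ for a chi-square variable. The regret is $-\infty$ where $p_\theta^n=0$, and an undefined expected regret counts as $+\infty$. Constants $c,C$ may change from line to line. They never depend on $n$ or $P_0$.

Section 2 states the results, and Sections 3 and 4 give examples. The tests are constructed in Section 5 and the theorems are proved in Section 6. Section 7 collects the auxiliary lemmas.

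**2. Main results.** Let $\Theta$ be a compact subset, of positive Lebesgue measure, of an open set $O\subset\mathbb R^d$. Assume that the densities $p_\theta$ are defined for $\theta\in O$, and that $\theta\mapsto p_\theta(x)$ is finite and continuous for every $x$. Fix $r>\max(d,2)$ and put $u_\theta=p_\theta^{1/r}$.

(A1) For $\mu$-almost every $x$ the map $\theta\mapsto u_\theta(x)$ is weakly differentiable on $O$, and $\int_O\int|\nabla u_\theta|^r\,d\mu\,d\theta<\infty$.

Define the score by $s_\theta=r\nabla u_\theta/u_\theta$ where this exists and $u_\theta>0$, and by $0$ elsewhere. Set

$$M(\theta)=P_\theta|s_\theta|^r,\qquad I(\theta)=P_\theta s_\theta s_\theta^T,\qquad j(\theta)=\sqrt{\det I(\theta)}.$$

A weak gradient vanishes almost everywhere on the zero set of the function. Hence the integral condition in (A1) says that $M$ is integrable. Because $j\le M^{d/r}$, the volume $V=\int_\Theta j$ is finite.

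(A2) The matrix $I(\theta)$ is nonsingular for almost every $\theta\in\Theta$, and $\theta\mapsto P_\theta$ is one-to-one on a subset of $\Theta$ of full measure.

For a density $q_n$ on $\mathscr X^n$, let $R_n(\theta)=\log(p_\theta^n/q_n)-a_n$ be the centered regret.

THEOREM 2.1. *Assume* (A1) *and* (A2). *There exist probability densities $q_n$ such that, for every $t\ge0$,*

$$(2.1)\qquad \limsup_{n\to\infty}\ \sup_{\theta\in\Theta}\ \sup_{x\in\mathscr X^n}R_n(\theta)\le0,$$

$$(2.2)\qquad \limsup_{n\to\infty}\ \sup_{\theta\in\Theta}\ \sup_{P_0}P_0^n\big(R_n(\theta)\ge-t\big)\le\Pr(\chi^2_d/2\le t).$$

*Conversely, for any probability densities $q_n$ and every convex, nondecreasing $\psi:\mathbb R\to\mathbb R$,*

$$(2.3)\qquad \liminf_{n\to\infty}\ \sup_{\theta\in\Theta}P_\theta^n\psi\big(R_n(\theta)\big)\ge \mathrm E\,\psi(-\chi_d^2/2).$$

COROLLARY 2.1. *Under* (A1) *and* (A2), *for every such $\psi$,*

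$$(2.4)\qquad \inf_{q_n}\sup_{\theta\in\Theta}\sup_{P_0}P_0^n\psi\big(R_n(\theta)\big)\to \mathrm E\,\psi(-\chi_d^2/2),$$

*and the limit is unchanged if $P_0$ is restricted to equal $P_\theta$. In particular,*

$$F_n=C_n+o(1)=\frac d2\log\frac n{2\pi e}+\log V+o(1),\qquad \Gamma_n=a_n+o(1).$$

The choice $\psi(y)=e^{\alpha y}$, with $\alpha>0$, gives

$$\inf_q\sup_{\theta}\sup_{P_0}\frac1\alpha\log P_0^n\Big(\frac{p_\theta^n}{q}\Big)^\alpha=a_n-\frac d{2\alpha}\log(1+\alpha)+o(1).$$

This extends the formula of Yagli, Altuğ and Verdú [18] for the Rényi redundancy of a finite alphabet to general, misspecified models.

The reason for (2.2) is as follows. On an ordinary sample, the regret of the Jeffreys mixture is $a_n$ minus half the squared distance of a standardized sum of scores from a fixed point. To raise the regret, $P_0$ must make this sum less variable than the model predicts. Since the terms are independent and identically distributed, it can do so only by changing their spread, and that shows in the sample. Samples on which it shows carry a negligible part of the likelihood envelope, and hence are cheap to encode.

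The theorem allows the information to degenerate on a null set, and puts no condition on the boundary of $\Theta$. Condition (A1) needs to hold in only one parameterization, which we exploit in Section 4. Our predictor depends on $n$, and we make no claim about its computational cost or about the size of the remainder terms.

2.1. *Predicting a single observation.* Let $\hat q$ range over density estimators based on $X_1,\ldots,X_n$, and define the minimax excess risk

$$\rho_n=\inf_{\hat q}\sup_{\theta\in\Theta}\sup_{P_0}P_0^{n+1}\log\frac{p_\theta(X_{n+1})}{\hat q(X_{n+1})}.$$

For this problem we impose classical regularity. Write $\ell_\theta=\log p_\theta$ and $\bar p=\sup_{\theta\in O}p_\theta$.

(B) The set $O$ is bounded, $\theta\mapsto P_\theta$ is one-to-one on $O$, and $I(\theta)$ is nonsingular on $O$. The maps $\theta\mapsto\ell_\theta(x)$ are finite and three times continuously differentiable. Their derivatives of orders one to three, and the differences $\ell_\theta(x)-\ell_{\theta'}(x)$, are bounded in norm on $O$ by a finite function $D(x)\ge1$ with $\int\bar pD^k\,d\mu<\infty$ for every $k$.

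Condition (B) implies (A1) and (A2).

THEOREM 2.2. *Under* (B), *$n\rho_n\to d/2$. The limit is unchanged if $P_0$ is restricted to equal $P_\theta$.*

For comparison, the maximum likelihood estimator typically has an excess risk of about $\operatorname{tr}(J^{-1}\Sigma)/(2n)$. Here $J$ and $\Sigma$ are the curvature and the score covariance under $P_0$ (see [16]), and the trace can be much larger than $d$.

**3. Exponential and location families.** A minimal exponential family with statistic $T$ satisfies (B) whenever $\Theta$ lies in the interior of the natural parameter space. One takes for $O$ a small neighborhood of $\Theta$ and for $D$ a multiple of $1+|T|$. Both theorems therefore apply. The Gaussian location family of [6] is a special case.

The Laplace location family is not differentiable in its parameter, but satisfies (A1) and (A2) with $|s_\theta|=1$ almost everywhere. Thus $F_n=\frac12\log(n/2\pi e)+\log\mathrm{Leb}(\Theta)+o(1)$ for this family.

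Finite Fisher information alone is not enough, nor are moments of the score of any order below $d$.

EXAMPLE. Let $d\ge3$, $0<a<d-2$, and $p_\theta=f(\cdot-\theta)$ for $\theta$ in a closed ball of $\mathbb R^d$. Take $f$ positive, smooth off the origin, with Gaussian tails, and proportional to $|x|^{-a}$ on the unit ball. The likelihood is unbounded, and the score has moments of all orders below $d-a$. We claim that $F_n=\infty$ for every $n$.

Draw $\theta$ uniformly. Let $P_0$ be the mixture, with weights $\beta$ and $1-\beta$, of the uniform distributions on the balls of radii $\delta$ and $1$ around $\theta$. Then $P_0^n\log p^n_\theta\ge n\beta a\log(1/\delta)-C_1$, where $C_1$ and $C_2$ below do not depend on $\delta$.

Condition on which observations come from the first component, and average over $\theta$. The density of the sample is then bounded uniformly in $\delta$ if there is at most one such observation, and by a multiple of $\delta^{-nd}$ otherwise. Since conditioning lowers entropy, every $q$ satisfies $\mathrm E\log q\le\frac12n^3\beta^2d\log(1/\delta)+C_2$. Choose $\beta=a/(n^2d)$ and let $\delta\downarrow0$.

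**4. Mixtures.** Let $f_0,\ldots,f_d$ be arbitrary linearly independent densities, and consider all their convex combinations. Near the boundary of the simplex the score for the weights may have large moments, so we use the parameterization

$$p_\theta=\sum_i|\theta_i|^rf_i\Big/\sum_i|\theta_i|^r,\qquad \sum_i\theta_i=1,$$

with $\Theta$ the unit simplex. Then $u_\theta$ is the ratio of the $\ell_r$-norms of the vectors $(\theta_if_i^{1/r})$ and $(\theta_i)$. It is locally Lipschitz in $\theta$, with a constant that is a multiple of $(\sum_if_i)^{1/r}\in L_r(\mu)$. This gives (A1), and linear independence gives (A2). The volume $V$ does not depend on the parameterization.

The same argument applies to mixtures of $k$ normal densities whose means and variances range over nondegenerate compact intervals, the variances being bounded away from zero. We list the means in increasing order. The parameter is identified, with nonsingular information, when the weights are positive and the means distinct, and this excludes only a null set. Corollary 2.1 therefore holds with $d=3k-1$ on the entire parameter set, singular points included.

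**5. Existence of tests.** Assume (A1) and (A2). Let $m_n=V^{-1}\int_\Theta p_\theta^n\,j(\theta)\,d\theta$ be the Jeffreys mixture. For the cube $B_\tau=\tau+n^{-1/2}[0,1]^d$, let $Q_\tau$ be the measure on $\mathscr X^n$ with density

$$e_\tau=\sup_{\theta\in B_\tau}p_\theta^n .$$

We need these measures for $\tau$ in $T_n=\{\tau:B_\tau\cap\Theta\ne\varnothing\}$. The sets $T_n$ decrease to $\Theta$, and all the cubes involved lie in $O$ for large $n$.

Call $\tau\in\Theta$ *regular* if the conclusions of Lemma 7.1 hold at $\tau$, $I(\tau)$ is nonsingular, and $\tau$ is a Lebesgue point of $j1_\Theta$. Almost every $\tau\in\Theta$ is regular, and after discarding a null set we may take the regular points to form a Borel set. For regular $\tau$ put

$$W_i=I(\tau)^{-1/2}s_\tau(x_i),\qquad \xi=n^{-1/2}\sum_{i=1}^nW_i .$$

The measures $Q_\tau$ are not probability measures, but the next lemma shows that they inherit the negligible sets of $P_\tau^n$.

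LEMMA 5.1. *The functions $\tau\mapsto Q_\tau(\mathscr X^n)1_{T_n}(\tau)$, for large $n$, are uniformly integrable. If $\tau$ is regular and $P_\tau^n(A_n)\to0$, then $Q_\tau(A_n)\to0$.*

PROOF. Divide $[0,1]^d$ into cubes of side $\eta$ and let $g$ range over their lower corners. Put $M_n(\tau)=\int_{[0,1]^d}M(\tau+h/\sqrt n)\,dh$. In the notation of Lemma 7.2, $e_\tau^{1/r}\le\max_gZ(g)+\omega_\eta$. That lemma gives, for every measurable $A$,

$$(5.1)\qquad Q_\tau(A)\le2^r\sum_gP^n_{\tau+g/\sqrt n}(A)+C\eta^{r-d}M_n(\tau).$$

For $\eta=1$ we find $Q_\tau(\mathscr X^n)\le C(1+M_n(\tau))$. The first assertion follows, because $M_n\to M$ in $L_1$ on a neighborhood of $\Theta$.

At a regular point, $M_n(\tau)$ is bounded and each sequence $P^n_{\tau+g/\sqrt n}$ is contiguous to $P^n_\tau$. For the second assertion let first $n\to\infty$ and then $\eta\to0$ in (5.1). □

THEOREM 5.1. *There exist $\varepsilon_n\to0$ and sets $G_\tau\subset\mathscr X^n$ such that, for large $n$,*

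$$(5.2)\qquad \int_{T_n}Q_\tau(G_\tau^c)\,d\tau\le\varepsilon_n^3 .$$

*Moreover, for all $\tau\in T_n$ and $\theta\in B_\tau$, we have $\log(p_\theta^n/m_n)\le a_n+\varepsilon_n$ on $G_\tau$, and, for all $P_0$ and $t\ge0$,*

$$(5.3)\qquad P_0^n\Big(G_\tau\cap\Big\{\log\frac{p^n_\theta}{m_n}\ge a_n-t\Big\}\Big)\le\Pr(\chi_d^2\le2t+2\varepsilon_n)+C\sqrt{\varepsilon_n}.$$

PROOF. Fix $\varepsilon>0$. If $\tau$ is not a regular point of $\Theta$, let $G_\tau$ be empty. Otherwise let it be the set on which

$$(5.4)\qquad p_\theta^n\le m_n\exp\Big(a_n+\varepsilon-\tfrac12\big|\xi-\sqrt n\,I(\tau)^{1/2}(\theta-\tau)\big|^2\Big)\quad\text{for all }\theta\in B_\tau,$$

$$(5.5)\qquad \max_i|W_i|\le\varepsilon\sqrt n,\qquad\Big|\frac1n\sum_iW_i\Big|\le\varepsilon,\qquad\Big|\frac1n\sum_iW_iW_i^T-\mathrm{Id}\Big|\le\varepsilon .$$

Under $P_\tau$ the $W_i$ have mean zero and covariance $\mathrm{Id}$, so the $P^n_\tau$-probability of (5.5) tends to one.

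Next, $e^{a_n}m_n=(n/2\pi)^{d/2}\int_\Theta p_\theta^n\,j\,d\theta$. By (7.4), with $A=\Theta$ and $K$ arbitrarily large, this is at least $p_\tau^n\exp(|\xi|^2/2-\varepsilon/2)$ with probability tending to one. In combination with (7.3), this shows that the probability of (5.4) tends to one as well.

By Lemma 5.1, $Q_\tau(G_\tau^c)\to0$ for regular $\tau$. A point outside $\Theta$ is eventually outside $T_n$. By uniform integrability, the integral in (5.2) tends to zero for each fixed $\varepsilon$. We can therefore let $\varepsilon=\varepsilon_n$ tend to zero so slowly that (5.2) holds and $n\varepsilon_n^3\ge1$.

The pointwise bound is immediate from (5.4). On the event in (5.3), the inequalities (5.5) hold and $\xi$ lies in a fixed ball of squared radius $2t+2\varepsilon_n$. The $W_i$ are i.i.d. under $P_0^n$, whatever $P_0$ may be, so Lemma 7.4 gives (5.3). □

**6. Proofs of the main theorems.**

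PROOF OF THEOREM 2.1. *The predictor.* Average the sum $\sum_\tau Q_\tau(G_\tau^c)$ over $\tau\in T_n\cap(\zeta+n^{-1/2}\mathbb Z^d)$ with respect to the shift $\zeta$. By (5.2), for some shift this set $\Lambda$ of lattice points satisfies

$$\sum_{\tau\in\Lambda}Q_\tau(G_\tau^c)\le n^{d/2}\varepsilon_n^3\le\varepsilon_n^2e^{a_n}$$

for large $n$. Hence the function

$$(6.1)\qquad (1-\varepsilon_n)m_n+\varepsilon_n^{-1}e^{-a_n}\sum_{\tau\in\Lambda}e_\tau1_{G_\tau^c}$$

has integral at most one. Add a multiple of $m_n$ to make it a probability density $q_n$.

Each $\theta\in\Theta$ lies in $B_\tau$ for some $\tau\in\Lambda$. Off $G_\tau$, the second term of (6.1) gives $R_n(\theta)\le\log\varepsilon_n$. On $G_\tau$, the first term gives $R_n(\theta)\le\log(p^n_\theta/m_n)-a_n+2\varepsilon_n$. Since $\log\varepsilon_n\to-\infty$, Theorem 5.1 yields (2.1) and (2.2).

*A submodel.* We turn to (2.3). The map $\theta\mapsto\sqrt{p_\theta}\in L_2(\mu)$ is continuous, by Scheffé's lemma. At a regular point it is differentiable, with an injective derivative. Thus every regular $\theta$ satisfies, for some integer $k$, the bounds $j(\theta)\le k$ and

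$$|\theta'-\theta|/k\le\|\sqrt{p_{\theta'}}-\sqrt{p_\theta}\|_2\le k|\theta'-\theta|\qquad\text{for all }\theta'\in\Theta\text{ with }|\theta'-\theta|<1/k .$$

By inner regularity and (A2), there is a compact set $\Theta_0$ of regular points on which a single $k$ works, on which $\theta\mapsto P_\theta$ is one-to-one, and for which $V_0=\int_{\Theta_0}j$ is as close to $V$ as we wish. By compactness, the Hellinger and Euclidean distances are comparable on $\Theta_0$.

Every Hellinger ball in this submodel can therefore be covered by a bounded number of balls of half its radius. For such a model there are estimators with squared Hellinger risk $O(1/n)$, uniformly [9, 2]. So there are estimators $\tilde\theta_n$ with

$$(6.2)\qquad \sup_{\theta\in\Theta_0}P_\theta^n|\tilde\theta_n-\theta|^2\le C/n .$$

*The posterior.* Give $\theta$ the prior density $j1_{\Theta_0}/V_0$ and let $X\sim P_\theta^n$. Define $m_n^0$ and $a_n^0$ as $m_n$ and $a_n$, with $\Theta_0$ in place of $\Theta$. Put

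$$y_n(\vartheta)=\log(p^n_\vartheta/m_n^0)(X)-a_n^0,\qquad Y_n=y_n(\theta).$$

The posterior density on $\Theta_0$ is $(n/2\pi)^{d/2}j\,e^{y_n}$. Splitting according to whether $\sqrt n|\theta-\tilde\theta_n|\le K$, we obtain

$$\Pr(Y_n\le-t)\le CK^de^{-t}+C/K^2 .$$

The choice $K=e^{t/(d+2)}$ shows that the variables $Y_n\wedge1$ are uniformly integrable.

If $\theta'$ is drawn from the posterior, then $(\theta',X)$ has the same law as $(\theta,X)$. By (6.2), the expected posterior mass outside the ball of radius $K/\sqrt n$ around $\theta$ is at most $C/K^2$. Apply Lemma 7.3 with $\tau=\theta$ and $A=\Theta_0$, which is permitted for almost every $\theta$. Letting $n\to\infty$ and then $K\to\infty$, we find under the joint law that

$$e^{a_n^0}m_n^0/p_\theta^n=e^{|\xi|^2/2}(1+o_P(1)).$$

By (7.3) it follows that $y_n(\theta+h/\sqrt n)=-\frac12|\xi-I(\theta)^{1/2}h|^2+o_P(1)$, uniformly for bounded $h$.

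Insert this in the posterior density. The posterior law of $I(\theta)^{1/2}h-\xi$ is then asymptotically standard normal. Hence the conditional law of $Y_n$ given $X$ converges weakly, in probability, to the law of $Y=-\chi^2_d/2$. By uniform integrability, the expected $L_1$-Wasserstein distance between the conditional law of $Y_n\wedge1$ and the law of $Y$ tends to zero.

*The lower bound.* Continuing $\psi$ linearly to the right of $0$, with its left derivative, can only lower it and does not change $\mathrm E\psi(Y)$. We may therefore assume that $\psi$ is Lipschitz. Write

$$R_n(\theta)=Y_n+U_n+\log(V_0/V),\qquad U_n=\log(m_n^0/q_n)(X).$$

The variable $U_n$ is a function of $X$, has an integrable negative part, and has $\mathrm EU_n\ge0$. With $Y$ independent of $X$, the Wasserstein convergence and Jensen's inequality give

$$\mathrm E\psi(Y_n+U_n)\ge\mathrm E\psi(Y+U_n)-o(1)\ge\mathrm E\psi(Y)-o(1).$$

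The supremum in (2.3) is at least the prior average, and $V_0/V$ is arbitrarily close to one. □

PROOF OF COROLLARY 2.1. Bound $\psi(R_n)$ by $\psi(R_n\vee(-T))$. For the predictor (6.1), the bounds (2.1) and (2.2) show that the limit superior of the worst expectation is at most $\mathrm E\psi(Y\vee(-T))$. Let $T\to\infty$ and combine with (2.3) to obtain (2.4), in both versions.

The choice $\psi(y)=y$ gives the expansions of $F_n$ and $C_n$. The upper bound on $\Gamma_n$ is (2.1). The choice $\psi(y)=e^{\alpha y}$ gives $\liminf(\Gamma_n-a_n)\ge-(d/2\alpha)\log(1+\alpha)$, and we let $\alpha\to\infty$. □

PROOF OF THEOREM 2.2. *The lower bound.* Use the prior on $\Theta_0$ above, and let $\mathscr I_n=a_n^0+\mathrm EY_n$ be the mutual information between $\theta$ and $n$ observations. We have shown that $\mathrm E(Y_n\wedge1)\to-d/2$. Also, $\mathscr I_n$ is at most the value $C_n$ of the submodel. By Corollary 2.1 applied to $\Theta_0$,

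$$\mathscr I_n=a_n^0-d/2+o(1).$$

The Bayes risk for predicting $X_{n+1}$ is $\mathscr I_{n+1}-\mathscr I_n$, which is nonincreasing in $n$ by exchangeability. For $b=\lfloor\delta n\rfloor$ it is therefore at least

$$\frac{\mathscr I_{n+b}-\mathscr I_n}{b}=\frac{\frac d2\log(1+\delta)+o(1)}{\delta n}.$$

Let $\delta\downarrow0$. This proves the lower bound, already for $P_0=P_\theta$.

*The estimator.* Let $\Theta'\subset O$ be compact with $\Theta$ in its interior, and let $\Lambda\subset\Theta'$ be an $n^{-2}$-net of polynomial size. Put

$$A=\{D\le n^{1/20}\},\qquad B=n^{1/10},\qquad\varepsilon=n^{-1/3}.$$

By (B), $\int_{A^c}\bar pD^2\,d\mu\le n^{-4}$ for large $n$. So there is a probability density $p^\circ\ge n^4\bar p1_{A^c}$. For any density $f$ let $f^\circ=(1-n^{-2})f+n^{-2}p^\circ$. Then

$$(6.3)\qquad \log\frac{p_\theta}{f^\circ}\le\Big(\log\frac{p_\theta}{f}+2n^{-2}\Big)1_A-2(\log n)1_{A^c}.$$

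For $\tau\in\Lambda$, let $\mathscr G_\tau$ consist of the functions $\pm g1_A$, where $g$ is an entry of $s_\tau s_\tau^T$ or of $\nabla^2\ell_\tau$, or equals $\ell_{\tau'}-\ell_\tau$ for some $\tau'\in\Lambda$. These functions are bounded by $B$. Define the tilted probability densities

$$f_{\tau,g}=p_\tau\big(1+\lambda(g-P_\tau g)\big),\qquad g\in\mathscr G_\tau,\quad\lambda=\varepsilon/(8B^2).$$

There are at most $n^C$ of them.

Let $b=\lceil n/\log n\rceil$ and $N=n-b$, and let $\mathbb P_N$ be the empirical measure of the first $N$ observations. Let $\hat\theta$ maximize $\mathbb P_N(\ell_\vartheta1_A)$ over $\vartheta\in\Theta'$. Give prior weight $1-1/n$ to $p^\circ_{\hat\theta}$, and divide the remainder equally among the $f_{\tau,g}^\circ$. Let $\hat q$ be the average of the $b+1$ Bayes predictive densities based on $X_{N+1},\ldots,X_{N+i}$, for $i=0,\ldots,b$.

This is the progressive mixture of [3, 19]. The product of the predictive densities at $X_{N+1},\ldots,X_{n+1}$ is at least the likelihood of any one component times its weight. By concavity of the logarithm, every component $f^\circ$ with weight $w$ therefore gives

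$$(6.4)\qquad P_0^{n+1}\log\frac{p_\theta}{\hat q}(X_{n+1})\le\mathrm E\,P_0\log\frac{p_\theta}{f^\circ}+\frac{\log(1/w)}{b+1}.$$

All integrands are bounded above, by (6.3), so the expectations are defined.

Fix $P_0$ and $\theta\in\Theta$, and choose $\tau\in\Lambda$ within $n^{-2}$ of $\theta$. On $A$ we have $|\ell_\theta-\ell_\tau|\le n^{1/20-2}$. The remainder terms below are uniform in $P_0$ and $\theta$. We distinguish two cases according to how far the projection inequality $P_0(f_{\tau,g}/p_\tau)\le1$ fails.

*Case 1: $(P_0-P_\tau)g>\varepsilon$ for some $g\in\mathscr G_\tau$.* Since $\log(1+y)\ge y-y^2$ for $|y|\le1/2$,

$$P_0\log\frac{f_{\tau,g}}{p_\tau}\ge\lambda\varepsilon-4\lambda^2B^2=\frac{n^{-13/15}}{16}.$$

The integrand is at most $\log(3/2)$, so its contribution from $A^c$ is absorbed by the last term of (6.3). The right side of (6.4), with $f=f_{\tau,g}$, is thus at most $-n^{-13/15}/16+C(\log n)^2/n$. This is negative for large $n$.

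*Case 2: $|(P_0-P_\tau)g|\le\varepsilon$ for all $g\in\mathscr G_\tau$.* By Hoeffding's inequality, the event $\Omega$ that $|(\mathbb P_N-P_0)g|\le\varepsilon$ for all $g\in\mathscr G_\tau$ has probability at least $1-n^{-3}$ for large $n$.

By (B) and compactness, $P_\tau(\ell_{\tau'}-\ell_\tau)\le-c|\tau'-\tau|^2$ on $\Theta'$. Take $\tau'\in\Lambda$ within $n^{-2}$ of $\hat\theta$. On $\Omega$,

$$0\le\mathbb P_N\big((\ell_{\hat\theta}-\ell_\tau)1_A\big)\le-c|\tau'-\tau|^2+3\varepsilon .$$

Hence $h=\hat\theta-\tau$ is $O(n^{-1/6})$, and $\hat\theta$ is interior to $\Theta'$.

Write $I=I(\tau)$. The third derivatives are at most $n^{1/20}$ on $A$, and $P_\tau\nabla^2\ell_\tau=-I$. It follows that, on the segment from $\tau$ to $\hat\theta$, both $\mathbb P_N(\nabla^2\ell_\vartheta1_A)$ and $P_0(\nabla^2\ell_\vartheta1_A)$ equal $-I+o(1)$.

Put $\bar s=\mathbb P_N(s_\tau1_A)$, $\nu=P_0(s_\tau1_A)$ and $\|v\|^2=v^TI^{-1}v$. The likelihood equation gives $h=(I^{-1}+o(1))\bar s$. Therefore, on $\Omega$,

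$$\begin{aligned}P_0\big((\ell_\tau-\ell_{\hat\theta})1_A\big)&=-\nu^Th+\tfrac12h^T(I+o(1))h\\&=\tfrac12\|\bar s-\nu\|^2-\tfrac12\|\nu\|^2+o(1)\big(\|\bar s-\nu\|^2+\|\nu\|^2\big)\\&\le\big(\tfrac12+o(1)\big)\|\bar s-\nu\|^2 .\end{aligned}$$

Off $\Omega$ the left side is at most $n^{1/20}$. The entries of $s_\tau s_\tau^T1_A$ belong to $\mathscr G_\tau$, whence

$$\mathrm E\|\bar s-\nu\|^2\le N^{-1}P_0\big(\|s_\tau\|^21_A\big)=(d+o(1))/N .$$

Now (6.3) and (6.4), with $f=p_{\hat\theta}$ and $w=1-1/n$, bound the excess risk by $(d+o(1))/(2n)$. □

**7. Technical lemmas.** The first three lemmas assume (A1). They rest on Morrey's inequality (see [5]): if $f$ is continuous on a cube $B\subset\mathbb R^d$ of side $\eta$, with weak gradient in $L_r$ for some $r>d$, then

$$(7.1)\qquad \Big(\sup_Bf-\inf_Bf\Big)^r\le C\eta^{r-d}\int_B|\nabla f|^r .$$

LEMMA 7.1. *For almost every $\tau\in O$, the model is differentiable in quadratic mean at $\tau$ with score $s_\tau$, $P_\tau s_\tau=0$, and the averages of $M$ over small cubes containing $\tau$ are bounded.*

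PROOF. The last assertion holds at the Lebesgue points of $M$. By the Lebesgue differentiation theorem for the map $\theta\mapsto\nabla u_\theta\in L_r(\mu)$, almost every $\tau$ satisfies

$$\int_{|\theta-\tau|\le\eta}\|\nabla u_\theta-\nabla u_\tau\|_r^r\,d\theta=o(\eta^d).$$

Apply (7.1) to $\theta\mapsto u_\theta(x)-u_\tau(x)-(\theta-\tau)^T\nabla u_\tau(x)$ and integrate over $x$. This shows that $\theta\mapsto u_\theta$ is differentiable in $L_r(\mu)$ at $\tau$.

For $r>2$ the map $v\mapsto|v|^{r/2}$ is Fréchet differentiable from $L_r$ to $L_2$. By the chain rule, $\sqrt{p_\theta}$ has $L_2$-derivative $\frac12s_\tau\sqrt{p_\tau}$ at $\tau$. Differentiability in quadratic mean implies that the score is centered ([14], Theorem 7.2). □

LEMMA 7.2. *Let $H$ be a cube with $\tau+H/\sqrt n\subset O$, divided into cubes of side $\eta$. Put $Z(h)=(p^n_{\tau+h/\sqrt n})^{1/r}$, and let $\omega_\eta$ be the largest oscillation of $Z$ over one of these cubes. Then*

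$$(7.2)\qquad \int\omega_\eta^r\,d\mu^n\le C\eta^{r-d}\int_HM(\tau+h/\sqrt n)\,dh .$$

PROOF. With $\theta=\tau+h/\sqrt n$, the product rule gives

$$\nabla Z(h)=r^{-1}Z(h)\,n^{-1/2}\sum_is_\theta(x_i)$$

almost everywhere. The scores are centered for almost every $\theta$. The Marcinkiewicz–Zygmund inequality then gives

$$\int|\nabla Z(h)|^r\,d\mu^n=r^{-r}P_\theta^n\Big|n^{-1/2}\sum_is_\theta(X_i)\Big|^r\le CM(\theta).$$

Apply (7.1) on each small cube, bound the maximum by the sum, and integrate. □

LEMMA 7.3. *Let $\tau$ be regular, $I=I(\tau)$ and $K<\infty$. Then, in $P^n_\tau$-probability,*

$$(7.3)\qquad \sup_{|h|\le K}\Big|\log\frac{p^n_{\tau+h/\sqrt n}}{p^n_\tau}-\frac12|\xi|^2+\frac12|\xi-I^{1/2}h|^2\Big|\to0 .$$

*If also $\tau\in A\subset\Theta$ is a Lebesgue point of $j1_A$, then*

$$(7.4)\qquad \Big(\frac n{2\pi}\Big)^{d/2}\int_{A\cap\{\sqrt n|\theta-\tau|\le K\}}\frac{p_\theta^n}{p_\tau^n}\,j(\theta)\,d\theta=e^{|\xi|^2/2}\big(\Phi_K(\xi)+o_P(1)\big),$$

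*where $\Phi_K(\xi)$ is the mass that $N(\xi,\mathrm{Id})$ gives to $\{I^{1/2}h:|h|\le K\}$.*

PROOF. For fixed $h$, (7.3) is local asymptotic normality ([14], Theorem 7.2), and $\xi$ is asymptotically standard normal. By (7.2) with $H=[-K,K]^d$, we have $P_\tau^n(\omega_\eta/Z(0))^r\le C\eta^{r-d}$ for large $n$. Thus the processes $Z(h)/Z(0)$ are asymptotically equicontinuous.

Their approximations $\exp\{(|\xi|^2-|\xi-I^{1/2}h|^2)/(2r)\}$ are equicontinuous and bounded away from zero, in probability. This proves the uniformity in (7.3).

For (7.4), substitute $\theta=\tau+h/\sqrt n$. Then use (7.3) and the convergence of $(j1_A)(\tau+h/\sqrt n)$ to $j(\tau)$ in $L_1$ on bounded sets. □

The last lemma is the only point in the proof of (2.2) at which the i.i.d. structure under $P_0$ is used.

LEMMA 7.4. *Let $W_1,\ldots,W_n$ be i.i.d. vectors in $\mathbb R^d$ with an arbitrary law, let $\xi=n^{-1/2}\sum_iW_i$, and suppose that $n\varepsilon^3\ge1$. For all $b\in\mathbb R^d$ and $t\ge0$,*

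$$\Pr\big(\text{(5.5) holds and }|\xi-b|^2\le t\big)\le\Pr(\chi_d^2\le t)+C\sqrt\varepsilon,$$

*where $C$ depends on $d$ only.*

PROOF. We may assume that $\varepsilon$ is small. Conditioning on $\max_i|W_i|\le\varepsilon\sqrt n$ leaves the vectors i.i.d. and can only increase the probability. So assume that $|W_i|\le\varepsilon\sqrt n$. Put $\nu=\mathrm EW_1$, $S=\mathrm EW_1W_1^T$ and $\delta=|S-\mathrm{Id}|$. Then

$$\mathrm E\Big|\frac1n\sum_iW_iW_i^T-S\Big|^2\le\frac{\mathrm E|W_1|^4}{n}\le\varepsilon^2\operatorname{tr}S\le\varepsilon^2(d+\sqrt d\,\delta).$$

If $\delta>2\sqrt\varepsilon$, Chebyshev's inequality bounds the probability of the third condition in (5.5) by $4\varepsilon^2(d+\sqrt d\,\delta)/\delta^2\le C\varepsilon$. If $\delta\le2\sqrt\varepsilon$ and $|\nu|>2\varepsilon$, it bounds the probability of the second condition by $\operatorname{tr}S/(n\varepsilon^2)\le C\varepsilon$.

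In the remaining case the covariance $\Sigma=S-\nu\nu^T$ is within $C\sqrt\varepsilon$ of $\mathrm{Id}$, and $\mathrm E|W_1-\nu|^3\le C\varepsilon\sqrt n$. The multivariate Berry–Esseen theorem [1] states that the law of $\xi$ and $N(\sqrt n\nu,\Sigma)$ differ on every convex set by at most

$$C\,\mathrm E|\Sigma^{-1/2}(W_1-\nu)|^3/\sqrt n\le C\varepsilon .$$

Replacing $\Sigma$ by $\mathrm{Id}$ costs $C\sqrt\varepsilon$ in total variation. Finally, among balls of a given radius, $N(\sqrt n\nu,\mathrm{Id})$ gives the largest mass to the one centered at its mean. □
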